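\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}\def\HH{\mathbb{H}}
\def\cx{\mathcal{X}}\def\cy{\mathcal{Y}}\def\cu{\mathcal{U}}
\def\co{\mathcal{O}}\def\cl{\mathcal{L}}\def\cp{\mathcal{P}}
\def\sp{\mathtt{sp}}\def\gy{\mathtt{gy}}\def\lm{\mathrm{lim}}
\def\ii{\mathbf{i}}\def\re{\operatorname{Re}}

\begin{document}

\title[Hodge theory of proper degenerations]{Hodge theory of proper degenerations:\\ the exact range of the Clemens--Schmid sequence}
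\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which proper degenerations of projective manifolds, with smooth total space, satisfy the Clemens--Schmid theorem. No K\"ahler hypothesis is placed on the total space or the singular fiber. The sequence is exact in all degrees as soon as the invariant classes of degree two extend, and this happens precisely when the family is bimeromorphic to a projective one.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the hypotheses under which the limit mixed Hodge structure of a degeneration can be compared with the cohomology of its singular fiber. By a \emph{degeneration} we mean a proper surjective holomorphic map $f\colon\cx\to\Delta$ from a complex manifold of dimension $n+1\ge2$ to a disk, with connected fibers, and smooth over $\Delta^*$. The disk may be shrunk at any time. The comparison is made by the Clemens--Schmid (C-S) sequence
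\begin{multline}\label{CS}
0\to H^{k-2}_{\lm}(X_t)_T(-1)\overset{\sp^\vee}{\longrightarrow}H_{2n-k+2}(X_0)(-n-1)\\
\overset{\gy}{\longrightarrow}H^k(X_0)\overset{\sp}{\longrightarrow}H^k_{\lm}(X_t)^T\to0,
\end{multline}
where $T$ is the monodromy and coefficients are rational.

Clemens \cite{Cl} proved that \eqref{CS} is an exact sequence of mixed Hodge structures (MHS) for semistable K\"ahler degenerations; see also \cite{GN}. Kerr and Laza \cite[Thm.~1.1]{KL} allowed arbitrary $X_0$ and $T$, for $f$ projective and cut out of an algebraic family. The hypothesis on $f$ can be relaxed. By work of Saito, it suffices that $\cx$ be dominated by a K\"ahler manifold \cite{Sa}, or that the central fiber of an embedded resolution carry a class which is K\"ahler on each component \cite[Appendix, Cor.~A]{KL}. In the algebraic setting, Virk \cite{Vi} treats rationally smooth total spaces.

Each of these results assumes positivity \emph{along the singular fiber}. Some assumption is needed, since \eqref{CS} can fail even when $f$ is a trivial projective family over $\Delta^*$ (Example \ref{exHopf}). We show that a topological condition in a single degree is both sufficient and necessary. Recall that a compact complex space is \emph{Moishezon} if its components are bimeromorphic to projective varieties. Call a class in $H^2_{\lm}(X_t)$ \emph{big} if a positive multiple is the Chern class of a fiberwise big line bundle over the universal cover of $\Delta^*$. For instance, a polarization of the smooth fibers is big.

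\begin{thm}\label{main}
Let $f\colon\cx\to\Delta$ be a degeneration such that $X_t$ is Moishezon (e.g.\ projective) for $t\ne0$. The following are equivalent.
\begin{itemize}
\item[(a)] $X_0$ is Moishezon, and \eqref{CS} is an exact sequence of MHS for every $k$.
\item[(b)] \eqref{CS} is an exact sequence of vector spaces for every $k$.
\item[(c)] $\sp\colon H^2(X_0)\to H^2_{\lm}(X_t)^T$ is surjective.
\item[(d)] The image of $\sp$ contains a big class.
\item[(e)] $f$ is bimeromorphic over $\Delta$ to a projective morphism.
\end{itemize}
\end{thm}

Thus projectivity and algebraicity in \cite[Thm.~1.1]{KL} can be replaced by (d), and by nothing weaker. The implication (e)$\Rightarrow$(a) is known in substance; the new ones are (c)$\Rightarrow$(d)$\Rightarrow$(e). By \cite[Appendix, Thm.~A]{KL}, condition (b) is equivalent to the Decomposition Theorem for $Rf_*\QQ$, so we obtain a converse to that theorem as well.

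Both new implications come from the following result, which allows non-algebraic fibers. We say that $v\in H^2_{\lm}(X_t)_{\RR}$ is \emph{pseudoeffective} if it contains a closed positive $(1,1)$-current on every fiber over the universal cover of $\Delta^*$.

\begin{thm}\label{psef}
Let $f\colon\cx\to\Delta$ be a degeneration whose fibers $X_t$, $t\neq0$, are bimeromorphic to K\"ahler manifolds, and let $v$ be pseudoeffective.
\begin{itemize}
\item[(i)] The monodromy orbit of $v$ is finite.
\item[(ii)] If $v$ is the restriction of $\tilde v\in H^2(\cx,\RR)$, then $\tilde v$ maps to zero in $H^2(\cx,\co)$.
\end{itemize}
\end{thm}

Part (i) is the reason that Theorem \ref{main} does not require the smooth fibers to be compatibly polarized. Among the consequences, C-S holds for every degeneration of projective manifolds whose central fiber is smooth in codimension two (Corollary \ref{corMilnor}).

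\begin{rem}
The closest earlier results we know are these. Chen \cite{Ch} proves a different converse: for semistable degenerations with K\"ahler components, the invariant cycle property leads to the $\partial\bar\partial$-lemma on nearby fibers. Rao and Tsai \cite{RT} use the invariant cycle theorem, under a K\"ahler hypothesis, in extending line bundles. Koll\'ar \cite[Thm.~21]{Ko} obtains (e) for smooth $f$ when $R^2f_*\co$ is torsion-free. For smooth $f$ condition (c) is automatic, and (e) amounts to the statement that smooth limits of Moishezon manifolds are Moishezon; see \cite{Po,Ba,Li}. We make no claim of novelty for that case.
\end{rem}

\begin{rem}
One would also like to know whether (c) implies (b) when the $X_t$ are K\"ahler but not projective. We have not settled this. Theorem \ref{psef} covers such fibers, but our passage from it to C-S uses sections of a line bundle.
\end{rem}

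\subsection*{Structure of the paper}
Section \ref{S2} fixes notation and shows how C-S can fail. In Section \ref{S3} we prove that a cocycle on $X_0$ is essentially trivial if both it and its negative are limits of positive cocycles on nearby fibers. In Section \ref{S4} we expand the cocycle of a pseudoeffective class in powers of $t^{-1}$ and $\log t$. A leading term which has a pole, or is quadratic in $\log t$, changes sign with the direction of approach, and so Section \ref{S3} applies to it. This gives Theorem \ref{psef}. Theorem \ref{main} is deduced in Section \ref{S5}, and Section \ref{S6} contains applications and examples.

\section{Motivation: \textit{What fails without projectivity?}}\label{S2}

Write $\ii=\sqrt{-1}$. Let $\mathfrak H\to\Delta^*$, $z\mapsto t=e^{2\pi\ii z}$, be the universal cover. For an open set $U\subset\cx$ put $U_\infty=U\times_\Delta\mathfrak H$, and let $X_z$ be the fiber of $\cx_\infty$ over $z$. Then $H^k_{\lm}(X_t)=H^k(\cx_\infty)$, and $T$ is induced by $z\mapsto z+1$. For small $\Delta$ we have $H^k(\cx)=H^k(X_0)$, and $\sp$ is pullback to $\cx_\infty$.

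Let $M$ be the preimage of a small circle about $0$. The sequence \eqref{CS} is spliced from the exact sequences
\begin{gather*}
\cdots\to H^{k-1}(M)\to H_{2n-k+2}(X_0)\overset{\gy}{\to}H^k(X_0)\to H^k(M)\to\cdots,\\
0\to H^{k-1}_{\lm}(X_t)_T\to H^k(M)\to H^k_{\lm}(X_t)^T\to0 .
\end{gather*}
The next fact is standard (cf.\ \cite[Thm.~A.4]{KL}).

\begin{lem}\label{top}
If $\sp$ is onto $H^k_{\lm}(X_t)^T$ for all $k$, then \eqref{CS} is exact for all $k$.
\end{lem}
\begin{proof}
Let $A^k,B^k\subset H^k(M)$ be the images of $H^k(X_0)$ and $H^{k-1}_{\lm}(X_t)_T$. The hypothesis says that $A^k+B^k=H^k(M)$. Under Poincar\'e duality on $M$, the annihilators of $A^k$ and $B^k$ are $A^{2n+1-k}$ and $B^{2n+1-k}$. Hence $H^k(M)=A^k\oplus B^k$ for all $k$. So $\ker\sp=\operatorname{im}\gy$, and $B^{k-1}$ maps isomorphically onto $\ker\gy$.
\end{proof}

Degenerations of algebraic surfaces with Hopf components are classical; see \cite{Pe,Ni}. Here is a simple one.

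\begin{example}\label{exHopf}
Blow up a point on the central fiber of $\PP^1\times\Delta$, with exceptional curve $E$. Let $\cx$ be the complement of the zero section in $\co(E)$, divided by multiplication by $2$. Over $\Delta^*$ this is the product family with fiber $\PP^1\times(\CC^*/2^{\ZZ})$. The bundle has degrees $\pm1$ on the two central curves. So $X_0$ is a union of two Hopf surfaces, homeomorphic to $S^1\times(S^3\cup_{S^1}S^3)$. Thus $b_2(X_0)=1$, while $b_2(X_t)=2$ and $T=I$. The invariant cycle theorem fails.
\end{example}

There are two obstacles to showing that a degeneration satisfying (c) is essentially projective. First, there might be no invariant big class. Second, a big class which extends to $\cx$ gives a section of $R^2f_*\co$ that is only known to be torsion. The usual proofs that this sheaf is torsion-free use Hodge theory on $X_0$, which we do not have.

We shall use semistable reduction \cite[Ch.~II]{KKMS}: there is a degeneration $g\colon\cy\to\Delta$ whose central fiber is a reduced simple normal crossing divisor, and a proper map $\pi\colon\cy\to\cx$ over some $t\mapsto t^d$ which is an isomorphism on each nonzero fiber. Projectivity is not needed for this. After embedded resolution $f$ is locally monomial, with finitely many strata. The remaining steps are base change, normalization, and the toroidal modification attached to a subdivision of a finite cone complex.

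\section{Proper maps to a disk (1): Limits of potentials}\label{S3}

In this section and the next, $g\colon\cy\to\Delta$ is a semistable degeneration, with $Y_0=\bigcup E_i$. Let $E_i^\circ$ be the set of points of $E_i$ on no other component, and $Z$ the set of points on at least three components. Plurisubharmonic (psh) functions are assumed locally integrable; their standard compactness and extension properties can be found in \cite[Ch.~I]{Dem}.

By an \emph{atlas} we mean finitely many coordinate polydisks $U_a\subset\cy$, of radius $2R_a$ and centered on $Y_0$, such that:
\begin{itemize}
\item the concentric open polydisks of radius $R_a$ cover $Y_0$;
\item each $E_j$ meeting $U_a$ is the zero set there of a coordinate $x_{a,j}$, called a \emph{boundary coordinate};
\item $g=\prod_jx_{a,j}$ on $U_a$, where $x_{a,j}:=1$ if $E_j$ misses $U_a$.
\end{itemize}
Put $\cu=\bigcup U_a$. We refine the atlas to a finite cover $\{V_b\}$ of $\cu\setminus Z$ by \emph{slit charts}. If $U_a$ has at most two boundary coordinates, it is itself a slit chart. Otherwise we choose two of them, and require each remaining boundary coordinate to avoid either $\RR_{\ge0}$ or $\RR_{\le0}$, making these choices in all possible ways. A slit chart is biholomorphic to a polydisk and meets one or two of the $E_i$. The $V_b$ cover $Y_t$ for small $t\ne0$. In formulas, $a$ and $a'$ always denote the charts from which $b$ and $b'$ are derived.

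\begin{defn}
Let $p=(p_{bb'})$ be a cocycle of continuous real functions on the sets $V_b\cap V_{b'}\cap Y_0$.

(i) We call $p$ a \emph{positive limit} if there are $t_\nu\to0$ in $\Delta^*$ and psh functions $u^\nu_b$ on $V_b\cap Y_{t_\nu}$, such that the $u^\nu_b-u^\nu_{b'}$ are pluriharmonic and converge to $p_{bb'}$. Convergence means that the difference from a continuous extension of $p_{bb'}$ tends to zero uniformly on $K\cap Y_{t_\nu}$, for each compact $K\subset V_b\cap V_{b'}$.

(ii) A \emph{system of potentials} for $p$ consists of real numbers $m_i$ and psh functions $u_{b,i}$ on $V_b\cap E_i^\circ$, such that $u_{b,i}-u_{b',i}=p_{bb'}$ and
\begin{equation}\label{hbi}
\hat u_{b,i}:=u_{b,i}+\sum_{j\ne i}(m_j-m_i)\log|x_{a,j}|
\end{equation}
extends to a psh function on $V_b\cap E_i$.
\end{defn}

\begin{lem}\label{max}
In a system of potentials for $p=0$, the $m_i$ are all equal and each $u_{b,i}$ is constant.
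\end{lem}
\begin{proof}
The $u_{b,i}$ patch to a function $u_i$ on $E_i^\circ$. Suppose $m_i$ is maximal. By \eqref{hbi}, $u_i$ is psh on $E_i\setminus Z$. Since $Z\cap E_i$ has codimension at least two in $E_i$, it extends to a psh function on the compact manifold $E_i$, and so is constant. If $E_j$ met $E_i$ and $m_j<m_i$, then $u_i$ would be $-\infty$ on $(E_i\cap E_j)\setminus Z$. So $m_j$ is maximal too. As $Y_0$ is connected, this proves the lemma.
\end{proof}

The next lemma is modeled on compactness arguments known for projective degenerations \cite{BFJ,YL}. Our proof needs no K\"ahler metric and no information near $Z$.

\begin{lem}\label{limit}
Every positive limit has a system of potentials.
\end{lem}
\begin{proof}
We drop the index $\nu$, put $L=-\log|t|$, and pass to subsequences freely. Constants in $O(\cdot)$ are independent of $\nu$. Take a partition of unity $\chi_b$ on $\cu\setminus Z$ subordinate to the $V_b$, and set $\varphi=\sum\chi_bu_b$ on $Y_t$. Then $\varphi=u_b+O(1)$ on each compact subset of $V_b$.

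\emph{Step 1: convexity on annuli.} Work in a chart $U_a$, with $R=R_a$ and $x_j=x_{a,j}$, and let $0<\eta\le R$. Choose two boundary coordinates $x_i,x_j$. Fix values of modulus at most $R$ for all other coordinates, with modulus at least $\eta$ for the other boundary coordinates. This cuts out an annulus
\[
A=\{x_ix_j=\tau,\ |x_i|\le R,\ |x_j|\le R\}\subset Y_t,\qquad \log|\tau|=-L+O(1).
\]
For given $\eta$, each such annulus lies in one of finitely many fixed compact subsets of slit charts. The three circles theorem for $u_b$ gives, for $y\in A$,
\begin{equation}\label{three}
\varphi(y)\le(1-\lambda)\max_{A\cap\{|x_j|=R\}}\varphi+\lambda\max_{A\cap\{|x_i|=R\}}\varphi+O(1),
\end{equation}
where $\lambda=\log(R/|x_j(y)|)/\log(R^2/|\tau|)$.

Choose a compact set $C_i\subset\cu$ which misses $E_j$ for $j\ne i$ and whose interior meets $E_i$. We require it to contain, for every chart meeting $E_i$, the points whose coordinates have modulus at most $R$ and whose boundary coordinates other than $x_i$ have modulus exactly $R$. Put $M_i=\max_{C_i\cap Y_t}\varphi$, a real number.

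\emph{Step 2: the case where $M_i-M_j=O(L)$ for all $i,j$.} We may assume that $m_i=\lim(M_i-M_1)/L$ exists. We claim that
\begin{equation}\label{upper}
\varphi(y)\le M_i+O(1)
\end{equation}
if $y\in U_a\cap Y_t$ has all coordinates of modulus at most $R$, and all boundary coordinates other than $x_i$ of modulus at least $\eta$. We argue for all $i$ at once, by induction on the number of boundary coordinates $x_j$, $j\ne i$, with $|x_j(y)|<R$. If there are none, $y\in C_i$. Otherwise apply \eqref{three} with one such $j$. By induction the two maxima are at most $M_i+O(1)$ and $M_j+O(1)$. Since $\lambda=O(1/L)$, the claim follows.

Near a point of $E_i^\circ$, identify the fibers of $g$ by local coordinates. By \eqref{upper} the psh functions $u_b-M_i$ are locally uniformly bounded above. Along a subsequence they either converge in $L^1_{\rm loc}$ to a psh function, or tend to $-\infty$ locally uniformly. Their differences are locally bounded and $E_i^\circ$ is connected, so the same alternative holds at all points of $E_i^\circ$. The second is impossible at a limit of points where $M_i$ is attained. We obtain psh limits $u_{b,i}$ with differences $p_{bb'}$.

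Near a point of $(E_i\cap E_j)\setminus Z$, the estimates \eqref{three} and \eqref{upper} give $\varphi-M_i\le\lambda(M_j-M_i)+O(1)$, uniformly in $x_j$. In the limit,
\[
u_{b,i}\le(m_j-m_i)\log(R/|x_j|)+O(1).
\]
Hence \eqref{hbi} is locally bounded above on $V_b\cap E_i$, and extends as a psh function.

\emph{Step 3: the case of Step 2 always occurs.} Otherwise we may assume that $\Lambda:=\max|M_i-M_j|/L\to\infty$. The functions $u_b/\Lambda$ exhibit $0$ as a positive limit, and satisfy the hypothesis of Step 2. That step yields a system of potentials for $0$ with $\max|m_i-m_j|=1$, contradicting Lemma \ref{max}.
\end{proof}

Let $\epsilon_j\in H^1(\cy,\co/\CC)$ be the image of the line bundle $\co(E_j)$ under the logarithm. On $\cu$ it is given by the cocycle $\log(x_{a,j}/x_{a',j})$. Its image in $H^2(\cy,\CC)$ is a multiple of $c_1(\co(E_j))$, and so is killed by $\sp$.

\begin{prop}\label{rigid}
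Let $\xi=(\xi_{aa'})$ be a cocycle on the sets $U_a\cap U_{a'}\cap Y_0$ with values in $\co_{Y_0}/\CC$. Let $p$ be a cocycle as above such that $p_{bb'}$ is locally the real part of a representative of $\xi_{aa'}$. If $p$ and $-p$ are both positive limits, then the class of $\xi$ is a linear combination of the $\epsilon_j|_{Y_0}$.
\end{prop}
\begin{proof}
Take systems of potentials $(m,u)$ for $p$ and $(m',u')$ for $-p$. Their sum is a system for $0$. By Lemma \ref{max}, $\hat u_{b,i}+\hat u'_{b,i}$ is constant. Both terms are psh, so $\hat u_{b,i}$ is pluriharmonic. Since $\prod_jx_{a,j}/x_{a',j}=1$, we have
\begin{equation}\label{diff}
\hat u_{b,i}-\hat u_{b',i}=p_{bb'}+\sum_jm_j\log|x_{a,j}/x_{a',j}| .
\end{equation}
For $a=a'$ the right side is locally constant. So the forms $2\partial\hat u_{b,i}$ patch to a closed holomorphic $1$-form on $(U_a\cap E_i)\setminus Z$. It extends across $Z$, which has codimension two. Write it as $dF_{a,i}$, with $F_{a,i}$ holomorphic on $U_a\cap E_i$ and zero at the center.

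The right side of \eqref{diff} does not depend on $i$. Hence the $\hat u_{b,i}-\hat u_{b,j}$ patch to a function on $(E_i\cap E_j)\setminus Z$. On the connected set $(U_a\cap E_i\cap E_j)\setminus Z$ this function differs from $\re(F_{a,i}-F_{a,j})$ by a constant. It therefore extends to a pluriharmonic function on the compact manifold $E_i\cap E_j$, and so is locally constant. Thus $F_{a,i}=F_{a,j}$ on $U_a\cap E_i\cap E_j$. As $Y_0$ has normal crossings, the $F_{a,i}$ define a holomorphic function $F_a$ on $U_a\cap Y_0$. By \eqref{diff},
\[
F_a-F_{a'}=\xi_{aa'}+\sum_jm_j\log(x_{a,j}/x_{a',j})\quad\text{in }\co_{Y_0}/\CC.\qedhere
\]
\end{proof}

\section{Proper maps to a disk (2): Nearby cycles and positivity}\label{S4}

We compute $H^2_{\lm}$ with a truncation of Steenbrink's complex $\Omega^\bullet_{\cy}(\log Y_0)[z]$ \cite{St}. Let $W_l^\bullet\subset\Omega^\bullet_{\cy}(\log Y_0)$ be the subcomplex of forms with at most $l$ logarithmic factors, so that $W_0^\bullet=\Omega^\bullet_{\cy}$. Put
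\[
K^\bullet=W_2^\bullet\oplus zW_1^\bullet\oplus z^2W_0^\bullet .
\]
We view its sections over $U$ as holomorphic forms on $U_\infty$. It is a complex, because $2\pi\ii\,dz=dt/t$ lies in $W_1^1$. Its terms are coherent sheaves.

\begin{lem}\label{local}
Let $U$ be a chart or a slit chart, in which $Y_0=\{x_0\cdots x_r=0\}$. Then $H^l(K^\bullet(U))$ is $\bigwedge^l\langle d\log x_1,\dots,d\log x_r\rangle$ for $l\le2$, and is zero for $l>2$. Moreover $\HH^2(Y_0,K^\bullet|_{Y_0})\cong H^2(\cy_\infty,\CC)$, where $|_{Y_0}$ is restriction as a sheaf.
\end{lem}
\begin{proof}
Let $\Lambda^\bullet$ be the exterior algebra on $dz,d\log x_1,\dots,d\log x_r$. The inclusion $\Lambda^{\le l}\subset W^\bullet_l(U)$ is a quasi-isomorphism \cite[3.1.8]{De}. So $K^\bullet(U)$ is quasi-isomorphic to $\bigoplus_{j+l\le2}z^j\Lambda^l$. This is the part of total degree at most $2$ in
\[
\CC[z,dz]\otimes\textstyle\bigwedge\langle d\log x_1,\dots,d\log x_r\rangle,
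\]
where every generator has degree one. The first factor is acyclic in each positive total degree, which gives the first assertion. Now $U_\infty$ is homotopy equivalent to an $r$-torus, with cohomology $\bigwedge\langle d\log x_1,\dots,d\log x_r\rangle$. So $K^\bullet|_{Y_0}$ is the truncation $\tau_{\le2}$ of the nearby cycle complex. The second assertion follows since $g$ is proper.
\end{proof}

Thus a class $v\in H^2(\cy_\infty,\CC)$ comes from $\HH^2(\cy,K^\bullet)$ after shrinking $\Delta$. Projecting to $K^0=\co\oplus z\co\oplus z^2\co$, we get classes
\[
\omega_0(v),\ \omega_1(v),\ \omega_2(v)\in H^2(\cy,\co)=\Gamma(\Delta,R^2g_*\co),
\]
well defined as germs at $0$. If $v$ is the restriction of $\tilde v\in H^2(\cy,\CC)$, then $\omega_0(v)$ is the image of $\tilde v$. The coefficient of $z^2$ is a morphism of complexes $K^\bullet\to\Omega^\bullet_{\cy}$, and gives a class $w(v)\in H^2(Y_0,\CC)$. As $T$ acts on $K^\bullet$ by $z\mapsto z+1$,
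\begin{equation}\label{Nsq}
(T-I)^2v=2\,\sp(w(v)).
\end{equation}

\begin{prop}\label{key}
Suppose that $Y_t$ is bimeromorphic to a K\"ahler manifold for $t\ne0$, and that $v$ is pseudoeffective. Then $\omega_j(v)=0$ for all $j$, and $Tv=v$.
\end{prop}
\begin{proof}
The fibers $Y_t$ satisfy the $\partial\bar\partial$-lemma. So their Hodge numbers are constant, and over $\Delta^*$ the sheaf $R^2g_*\co$ is locally free and commutes with base change. Since $v$ has type $(1,1)$ on every $Y_z$, we have $\sum z^j\omega_j(v)|_{Y_t}=0$ for each of the infinitely many $z$ over $t$. Hence each $\omega_j(v)$ vanishes on $\Delta^*$. Let $k_j\ge0$ be minimal with $t^{k_j}\omega_j(v)=0$. Having shrunk $\Delta$ as needed, we fix an atlas.

\emph{Step 1: a cocycle of closed $1$-forms.} Represent $\ii v$ by a \v Cech cocycle
\[
(c_{aa'a''},\ \kappa_{aa'},\ \sigma_a)
\]
on the Stein cover $\{U_a\}$, with entries in $K^0$, $K^1$ and $K^2$. Write $c=\sum z^jc^j$. There are holomorphic $1$-cochains $h^j$ with $\delta h^j=t^{k_j}c^j$. Put
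\[
h=\sum_{j=0}^2z^jt^{-k_j}h^j,\qquad\text{so that }\delta h=c.
\]
By Lemma \ref{local}, $H^2(K^\bullet(V_b))=0$, so $\sigma_a=d\tau_b$ for some $\tau_b\in K^1(V_b)$. The $z^2$-coefficient of $\sigma_a$ is a closed holomorphic form, which has a primitive on all of $U_a$. Adding to $\tau_b$ a term $d(z^2F)$ with $F\in\co(V_b)$, we arrange that its $z^2$-coefficient is this primitive.

Subtract the total coboundary of $(h,\tau)$. After absorbing a sign into $h$, we find that $\ii v$ is represented on the cover $\{V_{b,\infty}\}$ of $\cu_\infty$ by a cocycle of closed holomorphic $1$-forms
\[
\theta_{bb'}=dh_{aa'}+\beta_{bb'},\qquad \beta_{bb'}\in K^1(V_b\cap V_{b'}).
\]
The $z^2$-coefficient of $\beta_{bb'}$ is a closed holomorphic form $\beta^2_{aa'}$ defined on $U_a\cap U_{a'}$. If $k_2=0$, then $dh^2+\beta^2$ is a cocycle on $\{U_a\}$, and it represents $\ii\,w(v)$.

\emph{Step 2: a cocycle of pluriharmonic functions.} Let $\cp\cong\co/\ii\RR$ be the sheaf of real pluriharmonic functions, and identify $\co/\CC$ with the sheaf of closed holomorphic $1$-forms. The quotient map $\cp\to\co/\CC$ is $2\partial$, with kernel $\RR$. The image of $[\theta]$ in $H^2(\cu_\infty,\CC)$ is $\pm\ii v$, whose real part is zero. So $[\theta]$ lifts to $H^1(\cu_\infty,\cp)$.

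Each $V_{b,\infty}$ is Stein, and is homotopy equivalent to a point or a circle. Thus $H^1(V_{b,\infty},\cp)=0$, and the lift is represented by a cocycle $q=(q_{bb'})$. The difference $2\partial q-\theta$ is the coboundary of closed holomorphic forms on the $V_{b,\infty}$. Each of these is $dG_b$ plus a constant multiple of $d\log x$, for a boundary coordinate $x$. Subtract $\delta(\re G)$ from $q$, and absorb the logarithmic terms into $\beta$. This leaves $\beta^2$ unchanged, and now $2\partial q=dh+\beta$.

Apply Lemma \ref{local} to the closed form $\beta_{bb'}$ near any point of $V_b\cap V_{b'}\cap Y_0$, and integrate. Locally we get
\begin{equation}\label{expand}
q_{bb'}=\re\sum_{j=0}^2z^j\bigl(t^{-k_j}h^j_{aa'}+e^j\bigr)+\gamma\log|x|,
\end{equation}
with $e^j$ holomorphic and $de^2=\beta^2_{aa'}$. The last term occurs only at double points, and the constant $\gamma$ is real because $q_{bb'}$ is single-valued. On $Y_z$ this term is $O(\operatorname{Im}z)$.

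For $\operatorname{Im}z$ large, $Y_z\subset\cu_\infty$. The $\partial\bar\partial$-lemma says that $H^1(Y_z,\cp)$ injects into $H^2(Y_z,\ii\RR)$. So, up to a nonzero real factor independent of $z$, the cocycle $q|_{Y_z}$ is cohomologous to the cocycle of local potentials of a positive current in $v$. Changing the sign of all our data if necessary, we conclude:
\begin{equation}\label{pot}
\text{there are psh functions $u_b$ on $V_b\cap Y_z$ with }u_b-u_{b'}=q_{bb'}|_{Y_z}.
\end{equation}

\emph{Step 3: there are no poles.} Suppose that $k=\max k_j$ is positive, and let $j$ be the largest index with $k_j=k$. Then $h^j|_{Y_0}$ is a cocycle, since $\delta h^j$ is divisible by $t$. Put $z=s_0+\ii s$, with $s_0\in\RR$ fixed and $s\to+\infty$. By \eqref{expand},
\[
s^{-j}|t|^k\,q|_{Y_z}\longrightarrow\re\bigl(e^{-2\pi\ii ks_0}\,\ii^jh^j\bigr)|_{Y_0}.
\]
Take $s_0=0$ and $s_0=1/(2k)$. By \eqref{pot}, both $\re(\ii^jh^j)|_{Y_0}$ and its negative are positive limits. By Proposition \ref{rigid}, the image of $h^j|_{Y_0}$ in $H^1(Y_0,\co_{Y_0}/\CC)$ extends to $\cy$.

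Compare the exact sequences
\[
H^1(\CC)\to H^1(\co)\to H^1(\co/\CC)\to H^2(\CC)
\]
on $\cy$ and on $Y_0$. Restriction is an isomorphism on the outer terms, so the class of $h^j|_{Y_0}$ itself lifts to $H^1(\cy,\co)$. But the connecting map of
\[
0\to\co_{\cy}\overset{t}{\to}\co_{\cy}\to\co_{Y_0}\to0
\]
sends this class to $\pm\ii\,t^{k-1}\omega_j(v)$. So $t^{k-1}\omega_j(v)=0$, contrary to minimality. Thus all $k_j$ are zero; that is, $\omega_j(v)=0$.

\emph{Step 4: there is no monodromy.} Now put $z=se^{\pi\ii/4}$ or $z=se^{3\pi\ii/4}$, so that $z^2=\pm\ii s^2$. By \eqref{expand}, $s^{-2}q|_{Y_z}$ converges to a cocycle which is locally $\pm\re(\ii(h^2+e^2))|_{Y_0}$. Proposition \ref{rigid} applies, with $\xi$ the cocycle defined by $\ii(dh^2+\beta^2)$. It shows that $w(v)$ is a combination of the classes $c_1(\co(E_j))$. By \eqref{Nsq}, $(T-I)^2v=0$.

Consequently $T^mv=v+m(T-I)v$ is pseudoeffective for every $m\in\ZZ$. Restrict to one fiber and pull back to a K\"ahler modification; this is injective on cohomology. The pseudoeffective cone of a compact K\"ahler manifold contains no affine line. Hence $(T-I)v=0$.
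\end{proof}

\begin{proof}[Proof of Theorem \ref{psef}]
Take a semistable reduction $\pi\colon\cy\to\cx$, of degree $d$. Proposition \ref{key} gives $T^dv=v$, which is (i). In the setting of (ii), it shows that $\pi^*\tilde v$ maps to zero in $H^2(\cy,\co)$. The map $\pi^*\colon H^2(\cx,\co)\to H^2(\cy,\co)$ is injective, since following it by the pushforward of currents gives multiplication by $d$. This proves (ii).
\end{proof}

\section{Proper maps to a disk (3): Consequences}\label{S5}

From now on $f$ is as in Theorem \ref{main}. On a Moishezon manifold, bigness of a line bundle depends only on its rational Chern class, as one sees on a projective modification.

\begin{lem}\label{big}
If $v\in H^2(\cx_\infty,\ZZ)$ is the class of a big line bundle on $X_z$ for uncountably many $z$, then $v$ is big. Moreover, there exists a $T$-invariant big class.
\end{lem}
\begin{proof}
The image of $v$ in $H^2(\cx_\infty,\co)$ is a section of a vector bundle on $\mathfrak H$ with uncountably many zeros. So it vanishes, and $v=c_1(\cl)$ for a line bundle $\cl$. For $z$ outside a countable set, all the numbers $h^0(X_z,\cl^m)$ take their minimal values. As $\cl$ is big at one such $z$, it is big at every $z$.

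Every $X_z$ carries a big line bundle, and $H^2(\cx_\infty,\ZZ)$ is countable. So a big class exists. It is pseudoeffective, hence has finite orbit by Theorem \ref{psef}(i). The sum over this orbit is big and invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) by Lemma \ref{big}.

(d)$\Rightarrow$(e). A multiple of the big class is the restriction of some $\tilde v\in H^2(\cx,\ZZ)$. By Theorem \ref{psef}(ii) and the exponential sequence, $\tilde v=c_1(\cl)$ for a line bundle $\cl$ on $\cx$. It is big on every $X_t$ with $t\ne0$. Pass to a relatively compact subdisk. For some $m$, the linear system of $\cl^m|_{X_t}$ is bimeromorphic for uncountably many $t$. The coherent sheaf $f_*\cl^m$ is generated by finitely many sections, and commutes with base change off a finite set. These sections define a meromorphic map $\cx\dashrightarrow\PP^N\times\Delta$ over $\Delta$. It is bimeromorphic onto its image on uncountably many fibers, and therefore on $\cx$.

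(e)$\Rightarrow$(a). We give the reduction to the classical case; the transfer argument is as in \cite[Rem.~A.4(iii)]{KL}. By resolution of indeterminacy and semistable reduction, there are a \emph{projective} semistable degeneration $\cy\to\Delta$ and a proper map $\pi\colon\cy\to\cx$ over $t\mapsto t^d$, bimeromorphic on nonzero fibers. For $\cy$, \eqref{CS} is an exact sequence of MHS, and $\ker\sp\subset H^k(Y_0)$ is pure of weight $k$ \cite{Cl,GN}.

Let $x\in H^k_{\lm}(X_t)^T$. Then $\pi^*x$ is invariant, so extends to some $y\in H^k(\cy)$. The pushforward $\pi_!y\in H^k(\cx)$ restricts to $d\cdot x$. Thus $\sp$ is onto the invariants for all $k$, and \eqref{CS} is exact by Lemma \ref{top}.

The fiber $X_0=\pi(Y_0)$ is Moishezon, so its cohomology carries the functorial MHS of Deligne and Fujiki \cite{Fu}. After base change, the variation $H^k(X_t)$ is a direct summand of the polarizable one for $\cy$, and so has a limit MHS. Since $\pi_!\pi^*=d$, the maps $\pi^*$ on $H^k(X_0)$ and on $H^k_{\lm}(X_t)$ are injective morphisms of MHS. Therefore $\sp$ is a morphism of MHS, with kernel pure of weight $k$. Dually, $\sp^\vee$ is a morphism of MHS, with cokernel pure of weight $k$.

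It remains to see that $\gy$ induces a morphism between these two pure structures. Let $\rho\colon\tilde X_0\to X_0$ be a projective resolution. Then $H^{k-2}(\tilde X_0)(-1)$ maps onto $\operatorname{coker}\sp^\vee$, and $\ker\sp$ injects into $H^k(\tilde X_0)$. So it suffices to treat
\[
H^{k-2}(\tilde X_0)\overset{\rho_!}{\longrightarrow}H^k(\cx)\overset{\rho^*}{\longrightarrow}H^k(\tilde X_0).
\]
A closed $(p-1,q-1)$-form pushes forward to a closed $(p,q)$-current, whose class comes from $\HH^k(\cx,\Omega^{\ge p})$. Hence the rational map $\rho^*\rho_!$ sends $F^{p-1}$ into $F^p$, as required.
\end{proof}

\section{Applications and examples}\label{S6}

Condition (c) can be checked from the local topology of $f$. This gives C-S with no global positivity hypothesis near $X_0$.

\begin{cor}\label{corMilnor}
Let $f$ be as in Theorem \ref{main}. Suppose that at each point of $X_0$, the monodromy has no eigenvalue $1$ on the reduced cohomology of the Milnor fiber in degrees at most $2$. Then \emph{(a)--(e)} hold. This applies in particular if the critical locus of $f$ has dimension at most $n-3$.
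\end{cor}
\begin{proof}
In the exact sequence $H^2(X_0)\to H^2_{\lm}(X_t)\to\HH^2(X_0,\phi_f\QQ)$, invariant classes map into the cohomology of the unipotent part of the vanishing cycle complex $\phi_f\QQ$. By hypothesis this part has no cohomology sheaves in degrees at most $2$. So (c) holds. If the critical locus has dimension $s$, the reduced Milnor cohomology vanishes in degrees below $n-s$ \cite{KM}.
\end{proof}

Theorem \ref{psef} also constrains degenerations for which C-S fails.

\begin{cor}
For any degeneration with Moishezon smooth fibers, $T$ has finite order on the space of classes in $H^2_{\lm}(X_t)$ that are of type $(1,1)$ on every $X_z$.
\end{cor}
\begin{proof}
Let $u$ be such a class and $v$ a big class, both integral. On each fiber, $u+mv$ is big for large $m$, so a single $m$ works on uncountably many fibers. By Lemma \ref{big}, the space in question is spanned by big classes. Apply Theorem \ref{psef}(i).
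\end{proof}

For example, let an automorphism of a projective manifold $F$ act with infinite order on $\mathrm{NS}(F)$. The associated $F$-bundle over $\Delta^*$ cannot be completed to a degeneration, even with a non-K\"ahler central fiber.

Our last two examples show that the hypotheses are sharp.

\begin{example}
Let $X_0$ be an Inoue--Hirzebruch surface with one of its two cycles contracted to the cusp $x^2+y^3+z^7+xyz=0$. By Looijenga \cite[Ch.~III]{Lo}, the Milnor smoothing of the cusp is induced by a smoothing of $X_0$, whose other fibers are rational surfaces. The total space is smooth and $X_0$ is not Moishezon, so (c) fails. However, $\sp$ is onto in degrees $0,1,3$ and $4$. Thus degree two in Theorem \ref{main} cannot be replaced even by all the other degrees together. Also, $n-3$ in Corollary \ref{corMilnor} cannot be raised to $n-2$.
\end{example}

\begin{example}[cf.\ \cite{Cl}]
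Let $\mathcal T\to\Delta$ be the Tate curve, with its $\CC^*$-action, and put $\cx=(\mathcal T\times(\CC^2\setminus0))/\CC^*$. The smooth fibers are Hopf surfaces, so $H^2_{\lm}(X_t)=0$ and (c) holds. The fiber $X_0$ is an irreducible principal divisor, so $\gy\colon H_4(X_0)\to H^2(X_0)$ is zero. But $X_0$ maps to $\PP^1$ with a section, so $H^2(X_0)\neq0$ and (b) fails. Hence some hypothesis on the smooth fibers is needed for (c)$\Rightarrow$(b).
\end{example}

\end{document}
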